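# A SHORT PROOF OF THE WEAK AND ALMOST SURE LIMITS FOR THE PARABOLIC ANDERSON MODEL WITH HEAVY TAILS

Claude

*Autonomous unpublished manuscript*

Van der Hofstad, Mörters and Sidorova determined the weak and almost sure asymptotics of the total mass in the parabolic Anderson model with Weibull and Pareto potentials. We give one short proof of all four of their theorems, including the Gumbel limit for the fourth term in the Weibull case. The main step is an upper bound that holds for every nonnegative i.i.d. potential with finite mean. It is obtained by stopping the random walk at the highest site of its path and averaging the cost of getting there over the potential. The limit theorems then follow from dominated convergence and the Borel–Cantelli lemmas.

## 1. Introduction.

### 1.1. *Motivation and background.*

Let $\{\xi(z):z\in\mathbb Z^d\}$ be independent nonnegative random variables with common tail $\bar F(x)=P(\xi(0)>x)$. The *parabolic Anderson model* is the problem

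$$\partial_tu(t,z)=\Delta u(t,z)+\xi(z)u(t,z),\qquad u(0,z)=\mathbf 1_0(z),\tag{1.1}$$

where $\Delta f(z)=\sum_{y\sim z}[f(y)-f(z)]$. The total mass of its nonnegative solution and the corresponding growth rate are

$$U(t):=\sum_{z\in\mathbb Z^d}u(t,z),\qquad L_t:=\frac1t\log U(t).$$

Van der Hofstad, Mörters and Sidorova [6] found the behavior of $L_t$ for two families:

- *Pareto potentials*, with $\bar F(x)=x^{-\alpha}$ for $x\ge1$, where $\alpha>d$;
- *Weibull potentials*, with $\bar F(x)=e^{-x^\gamma}$ for $x\ge0$, where $0<\gamma<1$.

Their main results concern the second family, and the hardest step is a sharp upper bound on $L_t$. They divide the paths of the Feynman–Kac formula into three classes, determine the growth of intermediate order statistics of $\xi$, and estimate the relevant paths one at a time. The limit laws come from point processes on a compactified space. The almost sure results need a further analysis of the running maxima of $\xi$.

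Later work has mostly aimed at localization of the solution, which is a finer question. The path estimates of [6] were developed for Pareto potentials in [7, 8], for exponential potentials in [10], and for Weibull parameters below two in [12]. All Weibull parameters are treated in [3] by spectral methods. Recently Sidorova [11], building on [7], found $U(t)$ up to a factor $1+o(1)$ for Pareto potentials with $\alpha<2d$.

Our purpose is to show that the theorems of [6] need none of this machinery. The proof below uses no order statistics, enumeration of paths, restriction to boxes, spectral theory or point processes. The only fact about (1.1) that we quote is the Feynman–Kac formula.

### 1.2. *Main results of the paper.*

The following theorems are due to [6], and we keep their numbering. All limits are taken as $t\to\infty$, and $\Rightarrow$ stands for convergence in law. In the Pareto case we put $q:=d/(\alpha-d)$.

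**THEOREM 1.1** (Pareto potentials, almost sure limits). *Almost surely,*

$$\liminf_{t\to\infty}\frac{\log L_t-q\log t}{\log\log t}=-q,$$

$$\limsup_{t\to\infty}\frac{\log L_t-q\log t}{\log\log t}=-\frac{d-1}{\alpha-d}\quad\text{if }d>1,\qquad
\limsup_{t\to\infty}\frac{\log L_t-q\log t}{\log\log\log t}=\frac1{\alpha-d}\quad\text{if }d=1.$$

**THEOREM 1.2** (Pareto potentials, weak limit). *With $B$ the beta function, $L_t\,(t/\log t)^{-q}\Rightarrow Y$, where for $y>0$*

$$P(Y\le y)=\exp\{-\theta y^{d-\alpha}\},\qquad\theta:=\frac{2^dB(\alpha-d,d)}{q^d(d-1)!}.$$

In the Weibull case we put

$$\beta:=d\Big(\frac1{\gamma^2}-\frac1\gamma\Big),\qquad Q_t:=\frac{L_t-(d\log t)^{1/\gamma}}{(d\log t)^{1/\gamma-1}}.$$

**THEOREM 1.3** (Weibull potentials, almost sure limits). *Almost surely,*

$$\limsup_{t\to\infty}\frac{Q_t}{\log\log t}=\beta+\frac1\gamma,\qquad\liminf_{t\to\infty}\frac{Q_t}{\log\log t}=\beta.$$

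**THEOREM 1.4** (Weibull potentials, weak limit). *We have*

$$Q_t-\beta\log\log t+\frac d\gamma\log\log\log t\ \Rightarrow\ Y,$$

*where $P(Y\le y)=\exp\{-\theta e^{-\gamma y}\}$ for $y\in\mathbb R$, and $\theta:=2^dd^{\,d(1/\gamma-1)}$.*

REMARK 1. All four theorems are read off from Proposition 2.4. That proposition also gives an exact series test for a nondecreasing function to be an eventual upper bound for $L_t$, which sharpens the limsup statements above.

### 1.3. *Outline of the proofs.*

Let $(X_s)$ be the random walk with generator $\Delta$, and let $\mathbb E_y$ be its expectation when started at $y$. Its holding times are exponential with rate $2d$ and independent of its jump chain. For both families of potentials, [5], Theorem 2.1, shows that almost surely (1.1) has a unique nonnegative solution, and that

$$U(t)=\mathbb E_0\Big[\exp\Big\{\int_0^t\xi(X_s)\,ds\Big\}\Big].\tag{1.2}$$

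Write $|\cdot|$ for the 1-norm. We show that, up to a bounded shift of $x$, the event $\{L_t>x\}$ is squeezed between two events of the form

$$\xi(z)-\frac{|z|}t\log\frac{\xi(z)}c>x\qquad\text{for some $z$ with }\xi(z)>x,$$

with two different constants $c$. Such an event is a union of independent events, so its probability is easy to find. The value of $c$ disappears in the limit.

The functional above, with $c=1$, comes from [6]. So does the insight that a path with highest site $z$ pays a factor of order $1/\xi(z)$ at most of the distinct sites it visits. Feynman–Kac functionals stopped at a high site appear in [1, 4, 7]. Averaging a travel cost over the potential at distinct sites is a standard device in the study of Lyapunov exponents; see [13] and [9], Example 4. Conditioning on the height of the peak is also used in [11]. Elementary substitutes for point processes were used for Pareto potentials in [7, 8], and our series test is modeled on the classical one for maxima ([2], Theorem 3.5.1).

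The simplification lies in how these ideas are combined in Lemma 2.2. Although $U(t)$ has no moments, we can first take out the factor $e^{t\xi(z)}$ of the highest site and then average what is left. The potential along all paths, at all times, is then controlled by one integrable random variable.

Section 2.1 contains the two bounds on $L_t$, and Section 2.2 turns them into limit theorems. Sections 3 and 4 insert the Pareto and Weibull tails.

## 2. Notation and preliminary results.

The symbols $P$ and $E$ refer to the potential, and $a_+:=\max\{a,0\}$. A property holds *eventually* if it holds for all large $t$, and *infinitely often* if it holds for an unbounded set of $t$. In this section the potential is i.i.d. and nonnegative, with $m:=E\xi(0)<\infty$. We set

$$C:=2(m+2d).$$

### 2.1. *Bounds for $L_t$.*

**LEMMA 2.1** (Lower bound). *For all $t>0$ and all $z$ with $\xi(z)\ge1$,*

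$$U(t)\ge e^{t\xi(z)-2dt}\,\xi(z)^{-|z|}.$$

PROOF. Let $h:=\xi(z)$ and $v(t,y):=e^{2dt}\,\mathbb E_y[\exp\{\int_0^t\xi(X_s)\,ds\}]$. Conditioning on the first jump gives

$$v(t,y)=e^{t\xi(y)}+\sum_{y'\sim y}\int_0^te^{(t-s)\xi(y)}v(s,y')\,ds.$$

We prove by induction on $k=|y-z|$ that $v(t,y)\ge h^{-k}e^{th}$ for all $t$. For $k=0$ the first term suffices. For $k\ge1$, keep one neighbor $y'$ with $|y'-z|=k-1$. Since $\xi(y)\ge0$ and $h\ge1$,

$$v(t,y)\ge1+\int_0^th^{1-k}e^{sh}\,ds=1-h^{-k}+h^{-k}e^{th}\ge h^{-k}e^{th}.$$

Now take $y=0$. □

**LEMMA 2.2** (Upper bound). *There is a random variable $W\ge0$ with $EW\le3^d$ such that, for all $t>0$ and $x>0$,*

$$U(t)\le e^{tx}+W\sup_{z:\,\xi(z)>x}e^{t\xi(z)}\Big(\frac C{\xi(z)}\Big)^{|z|},$$

*where an empty supremum is zero.*

PROOF. Let $\tau_z$ be the hitting time of $z$, and define

$$G(z):=\mathbb E_0\Big[\exp\Big\{-\int_0^{\tau_z}\big(\xi(z)-\xi(X_s)\big)_+\,ds\Big\}\mathbf 1\{\tau_z<\infty\}\Big],\qquad W:=\sum_{z\in\mathbb Z^d}\Big(\frac{\xi(z)}C\Big)^{|z|}G(z).$$

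By time $t$ the walk has visited finitely many sites. If $z$ has the largest potential among them, then $\tau_z\le t$ and

$$\int_0^t\xi(X_s)\,ds\le t\xi(z)-\int_0^{\tau_z}\big(\xi(z)-\xi(X_s)\big)_+\,ds.$$

The paths on which the potential never exceeds $x$ contribute at most $e^{tx}$ to (1.2). Hence

$$U(t)\le e^{tx}+\sum_{z:\,\xi(z)>x}e^{t\xi(z)}G(z),$$

which gives the stated inequality.

To bound $EW$, fix $z\neq0$ and consider the joint law of the potential and the walk. Condition on $\xi(z)=h>0$ and on a jump chain that hits $z$. For $0\le k<|z|$, let $y_k$ be the first site of norm $k$ that the walk visits, and let $\sigma_k$ be the duration of that first visit. These visits end by time $\tau_z$, so

$$\int_0^{\tau_z}\big(h-\xi(X_s)\big)_+\,ds\ge\sum_{k=0}^{|z|-1}\sigma_k\big(h-\xi(y_k)\big)_+.$$

The sites $y_k$ are distinct and differ from $z$. Under the conditioning, all the variables $\xi(y_k)$ and $\sigma_k$ are therefore independent, the former distributed as $\xi(0)$ and the latter exponential with rate $2d$. It follows that

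$$E[G(z)\mid\xi(z)=h]\le\varphi(h)^{|z|},\qquad\text{where }\varphi(h):=E\Big[\frac{2d}{2d+(h-\xi(0))_+}\Big].$$

Since $h\le\xi(0)+(h-\xi(0))_+$, we have

$$h\varphi(h)\le E\Big[\frac{2d\,\xi(0)+2d\,(h-\xi(0))_+}{2d+(h-\xi(0))_+}\Big]\le m+2d=\frac C2.$$

Thus the term of $W$ indexed by $z$ has mean at most $2^{-|z|}$. The term indexed by $0$ equals one, so $EW\le\sum_z2^{-|z|}=3^d$. □

For $t>0$ and $x>c\ge1$, define the events

$$A_c(t,x,z):=\Big\{\xi(z)>x,\ \ |z|\log\frac{\xi(z)}c<t\big(\xi(z)-x\big)\Big\},\qquad A_c(t,x):=\bigcup_{z\in\mathbb Z^d}A_c(t,x,z).$$

They increase with $t$ and decrease with $x$. Let $T:=\log(1+W)$, which is almost surely finite. For $x>C+1$ the two lemmas give:

$$\text{if $A_1(t,x+2d)$ occurs, then }L_t>x;\tag{2.1}$$

$$\text{if $A_C(t,x-1)$ fails and $t\ge T$, then }L_t\le x.\tag{2.2}$$

Indeed, in the second case $U(t)\le(1+W)e^{t(x-1)}\le e^{tx}$.

### 2.2. *From the bounds to limit theorems.*

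From now on we assume that $\bar F(x)>0$ for all $x$ and that the following condition holds.

**(H)** *There are $\delta\in(0,1]$ and strictly positive random variables $V$, $V^*$ and $V_x$, $x\ge1$, on a common probability space, such that:*

- *given $\xi(0)>x$, the variable $\xi(0)$ has the law of $x+x^\delta V_x$;*
- *$V_x\to V$ almost surely as $x\to\infty$, and $V_x\le V^*$ for all $x$, where $E[(V^*)^d]<\infty$.*

Define

$$r(t,x):=\frac{t\,x^\delta}{\log x},\qquad\lambda(t,x):=\frac{2^d}{d!}\,E[V^d]\;r(t,x)^d\,\bar F(x).\tag{2.3}$$

Note that $\lambda(t,x)=t^d\lambda(1,x)$. For fixed $k>0$ we have $\bar F(x+k)/\bar F(x)=P(V_x>kx^{-\delta})\to1$. Hence, for every fixed real $k$,

$$\lambda(t,x+k)\sim\lambda(t,x)\qquad\text{as }x\to\infty,\text{ uniformly in }t.\tag{2.4}$$

We write $b(r)$ for the number of $z\in\mathbb Z^d$ with $|z|<r$. Then $b(r)\le(2r+1)^d$, and $b(r)\sim2^dr^d/d!$ as $r\to\infty$.

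**LEMMA 2.3** (Probability of $A_c$). *Fix $c\ge1$ and $k\in\mathbb R$. As $x\to\infty$, uniformly in $t\ge1$,*

$$P\big(A_c(t,x+k)\text{ fails}\big)=\exp\{-(1+o(1))\lambda(t,x)\}.$$

PROOF. By (2.4) we may take $k=0$. Write $r=r(t,x)$. Conditioning on $\xi(z)>x$ gives

$$P(A_c(t,x,z))=\bar F(x)\,P(|z|<rR_x),\qquad R_x:=\frac{V_x\log x}{\log\big((x+x^\delta V_x)/c\big)}.\tag{2.5}$$

Here $R_x\to V$ almost surely, and $R_x\le2V^*$ once $x\ge c^2$. Along any sequence of pairs $(t,x)$ with $t\ge1$ and $x\to\infty$, we have $r\to\infty$. So $b(rR_x)/r^d$ tends to $2^dV^d/d!$, and for large $x$ it is at most $(4V^*+1)^d$. By dominated convergence,

$$\sum_zP(A_c(t,x,z))=\bar F(x)\,E[b(rR_x)]\sim\lambda(t,x).$$

The events in this sum are independent, and each has probability at most $\bar F(x)\to0$. The claim follows because $\log(1-p)\sim-p$ as $p\to0$. □

**PROPOSITION 2.4** (Limit theorems for $L_t$). *Assume* (H). *Let $x_t\to\infty$ be deterministic and eventually nondecreasing, and put $\lambda_t:=\lambda(t,x_t)$ for large $t$.*

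(a) *If $\lambda_t\to\mu\in[0,\infty)$, then $P(L_t\le x_t)\to e^{-\mu}$. If $\mu=0$, then moreover $L_t\le x_t$ infinitely often, almost surely.*

(b) *If $\lambda_t/\log\log t\to\infty$, then $L_t>x_t$ eventually, almost surely.*

(c) *If $\sum_n\lambda_{2^n}<\infty$, then $L_t\le x_t$ eventually, almost surely.*

(d) *If $\sum_n\lambda_{2^n}=\infty$, then $L_t>x_t$ infinitely often, almost surely.*

PROOF. Write $t_n:=2^n$. Throughout, $t$ and $n$ are large.

(a) By (2.1) and (2.2),

$$P\big(A_C(t,x_t-1)\text{ fails}\big)-P(T>t)\le P(L_t\le x_t)\le P\big(A_1(t,x_t+2d)\text{ fails}\big).$$

Both bounds tend to $e^{-\mu}$ by Lemma 2.3. If $\mu=0$, it follows that for every $N$, almost surely, $L_n\le x_n$ for some integer $n\ge N$.

(b) By Lemma 2.3, the event $A_1(t_n/2,x_{t_n}+2d)$ fails with probability

$$\exp\{-(1+o(1))2^{-d}\lambda_{t_n}\}\le n^{-2}.$$

By the Borel–Cantelli lemma it almost surely occurs for all large $n$. It implies $A_1(t,x_t+2d)$ for every $t\in[t_n/2,t_n]$, so (2.1) applies.

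(c) By Lemma 2.3, the event $A_C(2t_n,x_{t_n}-1)$ has probability at most $(1+o(1))2^d\lambda_{t_n}$. Hence it almost surely fails for all large $n$. It contains $A_C(t,x_t-1)$ for every $t\in[t_n,2t_n]$, so (2.2) applies.

(d) Put $h_n:=x_{t_n}+2d$ and $r_n:=r(t_n,h_n)$, and choose $\varepsilon>0$ with $P(V>2\varepsilon)>0$. Since $x^\delta/\log x$ is eventually increasing, $r_{n+1}\ge2r_n$. The annuli

$$D_n:=\{z\in\mathbb Z^d:\varepsilon r_n\le|z|<2\varepsilon r_n\}$$

are therefore disjoint, and the events $A_1(t_n,h_n,z)$, indexed by large $n$ and $z\in D_n$, are independent. By (2.5) with $c=1$,

$$\sum_{z\in D_n}P(A_1(t_n,h_n,z))\ge\big(b(2\varepsilon r_n)-b(\varepsilon r_n)\big)\,\bar F(h_n)\,P(R_{h_n}>2\varepsilon).$$

The first factor is of order $r_n^d$, and the last is bounded away from zero by Fatou's lemma. By (2.3) and (2.4), the right-hand side is at least a positive constant times $\lambda_{t_n}$. The second Borel–Cantelli lemma shows that almost surely infinitely many of these events occur. Each $D_n$ is finite, so (2.1) gives $L_{t_n}>x_{t_n}$ for infinitely many $n$. □

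## 3. Potentials with polynomial tails.

Let $\bar F(x)=x^{-\alpha}$ for $x\ge1$, with $\alpha>d$. The mean is finite. Given $\xi(0)>x$, the variable $\xi(0)/x$ has the original Pareto law. Thus (H) holds with $\delta=1$ and $V_x=V^*=V$, where $P(V>v)=(1+v)^{-\alpha}$ and

$$E[V^d]=d\int_0^\infty\frac{v^{d-1}}{(1+v)^\alpha}\,dv=d\,B(\alpha-d,d)<\infty.$$

With $\theta$ as in Theorem 1.2, definition (2.3) becomes $\lambda(t,x)=\theta\,(qt/\log x)^d\,x^{d-\alpha}$. Let

$$x_t:=(t/\log t)^q\,w_t,\qquad\text{where }\log w_t=o(\log t).$$

Then $\log x_t\sim q\log t$, and hence

$$\lambda_t\sim\theta\,w_t^{\,d-\alpha}.\tag{3.1}$$

For each choice of $w_t$ below, the derivative of $\log x_t$ with respect to $\log t$ tends to $q>0$, so $x_t$ eventually increases to infinity.

PROOF OF THEOREM 1.2. Take $w_t=y>0$ in (3.1) and apply Proposition 2.4(a). □

PROOF OF THEOREM 1.1. First take $w_t=(\log t)^s$ with $s$ rational. Then

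$$\log x_t=q\log t+(s-q)\log\log t,\qquad\lambda_t\sim\theta(\log t)^{-s(\alpha-d)}.$$

Proposition 2.4(b) applies if $s<0$, and Proposition 2.4(a) applies with $\mu=0$ if $s>0$. This gives the liminf.

Next take $w_t=(\log t)^{1/(\alpha-d)}(\log\log t)^s$. Now $\lambda_{2^n}$ is of order $n^{-1}(\log n)^{-s(\alpha-d)}$, which is summable exactly when $s>1/(\alpha-d)$. By Proposition 2.4(c) and (d), almost surely,

$$\limsup_{t\to\infty}\frac{\log L_t-q\log t+\frac{d-1}{\alpha-d}\log\log t}{\log\log\log t}=\frac1{\alpha-d}.$$

This holds for every $d\ge1$ and implies both limsup statements. □

## 4. Potentials with stretched exponential tails.

Let $\bar F(x)=e^{-x^\gamma}$ for $x\ge0$, with $0<\gamma<1$. Again the mean is finite. Let $\mathcal E$ be a standard exponential variable. Since $\xi(0)^\gamma$ is also standard exponential, the law of $\xi(0)$ given $\xi(0)>x$ is that of

$$(x^\gamma+\mathcal E)^{1/\gamma}=x+x^{1-\gamma}V_x,\qquad V_x:=\frac1\gamma\int_0^{\mathcal E}(1+sx^{-\gamma})^{1/\gamma-1}\,ds.$$

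As $x\to\infty$, $V_x$ decreases to $V:=\mathcal E/\gamma$, and $V^*:=V_1=(1+\mathcal E)^{1/\gamma}-1$ has all moments. Thus (H) holds with $\delta=1-\gamma$. Since $E[V^d]=d!/\gamma^d$, definition (2.3) becomes

$$\lambda(t,x)=\Big(\frac{2t\,x^{1-\gamma}}{\gamma\log x}\Big)^de^{-x^\gamma}.$$

Write $\ell:=d\log t$ and let

$$x_t:=\ell^{1/\gamma}+\ell^{1/\gamma-1}w_t,\qquad\text{where }w_t=O(\log\log t),$$

so that $L_t\le x_t$ if and only if $Q_t\le w_t$. We have

$$x_t^\gamma=\ell\,(1+w_t/\ell)^\gamma=\ell+\gamma w_t+o(1),\qquad x_t^{1-\gamma}\sim\ell^{1/\gamma-1},\qquad\gamma\log x_t\sim\log\log t.$$

Since $\gamma\beta=d(1/\gamma-1)$, we obtain, with $\theta$ as in Theorem 1.4,

$$\lambda_t\sim\theta\,\frac{(\log t)^{\gamma\beta}}{(\log\log t)^d}\,e^{-\gamma w_t}.\tag{4.1}$$

For each choice of $w_t$ below, the derivative of $x_t$ with respect to $\ell$ is asymptotic to $\ell^{1/\gamma-1}/\gamma$, so $x_t$ eventually increases to infinity.

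PROOF OF THEOREM 1.4. For $y\in\mathbb R$, take $w_t=\beta\log\log t-(d/\gamma)\log\log\log t+y$. Then $\lambda_t\to\theta e^{-\gamma y}$ by (4.1), and Proposition 2.4(a) gives $P(Q_t\le w_t)\to\exp\{-\theta e^{-\gamma y}\}$. □

PROOF OF THEOREM 1.3. Take $w_t=(\beta+s)\log\log t$ with $s$ rational. By (4.1),

$$\lambda_t\sim\theta(\log t)^{-\gamma s}(\log\log t)^{-d},$$

so $\lambda_{2^n}$ is of order $n^{-\gamma s}(\log n)^{-d}$. Parts (a)–(d) of Proposition 2.4 show in turn that, almost surely:

- $Q_t\le w_t$ infinitely often if $s>0$;
- $Q_t>w_t$ eventually if $s<0$;
- $Q_t\le w_t$ eventually if $s>1/\gamma$;
- $Q_t>w_t$ infinitely often if $s<1/\gamma$.

The first two statements give the liminf $\beta$, and the last two give the limsup $\beta+1/\gamma$. □
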